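\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\sdd}{\mathbf{c}_{00}}
\newcommand{\sdu}{\mathbf{c}_{01}}
\newcommand{\suu}{\mathbf{c}_{11}}
\newcommand{\rcont}{\mathbf{rcont}}
\newcommand{\black}{\mathbf{black}}
\newcommand{\white}{\mathbf{white}}
\newcommand{\face}{\mathbf{face}}
\newcommand{\outdeg}{\mathbf{outdeg}}

\title{A closed-form bijection between new Tamari intervals and bipartite planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chapoton's new intervals of the Tamari lattice are counted by the same numbers as bipartite planar maps, and Fang gave a bijection between the two families that transfers four statistics. We reprove Fang's theorem with a bijection in closed form: the descents of the upper Dyck path are the white vertices of the map, and the sibling classes of the lower path are its faces. The statistics can be read off this rule, and bijectivity follows by deleting one edge. The rule also turns the duality of intervals into a duality of maps.
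\end{abstract}

\section{Introduction}

Intervals of the Tamari lattice are closely tied to planar maps. Chapoton \cite{Cha06} counted them and obtained the numbers that count planar triangulations, which Bernardi and Bonichon \cite{BB09} explained by a bijection. Bijections have since been found for several related families \cite{FPR17,Fan21,FFN23,BF26}.

One of these families consists of the \emph{new intervals}, those that cannot be obtained by grafting smaller intervals together. Chapoton showed that, for $n\geq 1$, there are
\[
  \frac{3\cdot 2^{n-1}(2n)!}{n!\,(n+2)!}
\]
of size $n+1$, as many as there are bipartite planar maps with $n$ edges. In unpublished work, Chapoton and Fusy refined this equality by three statistics, by comparing generating functions. Fang \cite{Fan21} then constructed a bijection that transfers these statistics and a fourth one. Later, Fang, Fusy and Nadeau \cite{FFN23} recovered the counting formula from an encoding of intervals by blossoming trees.

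\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\begin{scope}[scale=0.45]
  \begin{scope}[yshift=3.5cm]
    \draw[gray] (0,0)--(12,0);
    \draw[thick] (0,0)--(4,4)--(6,2)--(7,3)--(9,1)--(10,2)--(12,0);
    \node at (-1,1) {$Q$};
    \foreach \x/\y/\t in {4.8/3.9/3,5.7/3/2,7.8/2.9/4,8.7/2/1,10.8/1.9/5,11.8/0.9/0}
      \node at (\x,\y) {$\t$};
    \node[right] at (12.7,1) {$\alpha=(2\,3)(1\,4)(5)$};
  \end{scope}
  \draw[gray] (0,0)--(12,0);
  \draw[thick] (0,0)--(2,2)--(3,1)--(4,2)--(6,0)--(7,1)--(8,0)--(9,1)--(10,0)--(11,1)--(12,0);
  \node at (-1,1) {$P$};
  \foreach \x/\y/\t in {0.2/0.9/0,1.2/1.9/1,3.3/2/2,6.3/1/3,8.3/1/4,10.3/1/5}
    \node at (\x,\y) {$\t$};
  \node[right] at (12.7,1) {$\varphi=(1\,2)(3\,4\,5)$};
\end{scope}
\begin{scope}[xshift=11.4cm,yshift=1.4cm]
  \draw[thick] (0,0)--node[above]{$1$}(1.2,1)--node[above]{$4$}(2.4,0)
     --node[below]{$2$}(1.2,-1)--node[below]{$3$}(0,0)--node[below]{$5$}(-1.4,0);
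  \draw[->] (-0.3,0.8)--(-0.08,0.2);
  \fill (0,0) circle (3pt) (2.4,0) circle (3pt);
  \draw[fill=white] (1.2,1) circle (3pt) (1.2,-1) circle (3pt) (-1.4,0) circle (3pt);
\end{scope}
\end{tikzpicture}
\caption{A new interval $[P,Q]$ and its map. Each down step of $Q$ bears the number of the up step that it closes. The arrow marks the root corner.}
\label{fig:main}
\end{figure}

We show that the map can be read directly from the two Dyck paths of a new interval $I=[P,Q]$ of size $n+1$, as in Figure~\ref{fig:main}. The terms used here are defined in Section~\ref{sec:prelim}.

\begin{quote}
\textbf{The rule.} Number the up steps of each path from $0$ to $n$. The map $\Phi(I)$ has edges $1,\dots,n$, with root edge $n$. The up steps closed by a same descent of $Q$ are the edges around a white vertex. The up steps that are siblings in $P$ are the edges that go from black to white along a face. In both cases they come in increasing order, and $0$ is ignored.
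\end{quote}

\begin{thm}\label{thm:main}
For every $n\geq 0$, the rule defines a bijection $\Phi$ from new intervals of size $n+1$ to bipartite planar maps with $n$ edges. If $M=\Phi(I)$, then
\begin{align*}
  \white(M)&=\sdd(I), & \black(M)&=\sdu(I),\\
  \face(M)&=1+\suu(I), & \outdeg(M)&=\rcont(I)-1.
\end{align*}
\end{thm}

The existence of a bijection with these properties is \cite[Theorem~1.1]{Fan21}.\footnote{For $n=0$ we count the only vertex as white. It is black in \cite{Fan21}, but the only interval of size $1$ has $\sdd=1$ and $\sdu=0$, so the identities force our convention.} The proof there goes through labeled trees by means of four transformations, among them an exploration of the map that splits vertices and a coloring process on trees. We use none of these, and no generating functions or counting formulas. Nor do we follow the statistics through a recursion: three of the identities restate the rule, and the fourth is Euler's formula. What is left is one induction, showing that the rule produces each map once.

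To our knowledge the rule is new, but the induction is of a familiar kind. On maps it is Tutte's edge deletion \cite{Tut62}, and on intervals it adapts two operations from \cite[Sections~3--4]{Cha06}. Matching two recursive decompositions is the approach of Chapoton and Fusy, which we know through the account in \cite[Section~5]{Fan21}. Biane and Fang \cite{BF26} take the same approach to greedy Tamari intervals. Our two groupings of the edges are noncrossing partitions, and Cori and Hetyei \cite{CH21} have described planar hypermaps with a chosen spanning hypertree by two such partitions.

Section~\ref{sec:prelim} contains the definitions, including two operations on pairs of permutations. We recognize these operations on maps in Section~\ref{sec:maps} and on intervals in Section~\ref{sec:int}. Section~\ref{sec:sym} proves the theorem and draws consequences for symmetries.

\section{Preliminaries}\label{sec:prelim}

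A \tdef{Dyck path} $D$ is a well-bracketed word in up steps $u$ (opening brackets) and down steps $d$ (closing brackets). Its \tdef{size} $|D|$ is its number of up steps, which we number from $0$. It is \tdef{prime} if $D=uD'd$ for a Dyck path $D'$. Let $V_D(i)$ be the number of up steps enclosed between up step $i$ and the down step closing it; they are $i+1,\dots,i+V_D(i)$. Thus up step $i$ is followed by another up step exactly when $V_D(i)>0$.

The \tdef{parent} of an up step is the innermost up step enclosing it, and the up steps with no parent are the \tdef{rising contacts}. We partition the up steps in two ways. A \tdef{sibling class} consists of all children of one parent, or of all rising contacts. A \tdef{descent class} consists of the up steps closed by one \tdef{descent}, that is, by one maximal run of down steps.

For Dyck paths $P,Q$ of size $n+1$, write $p_i=V_P(i)$ and $q_i=V_Q(i)$ for $0\leq i\leq n$. The pair $I=[P,Q]$ is a \tdef{Tamari interval} if $p_i\leq q_i$ for all $i$ \cite{HT72}. As in \cite{Fan21}, it is a \tdef{new interval} if moreover $Q$ is prime and $p_i\leq q_{i+1}$ whenever $q_i>0$. Its statistics are the number $\rcont(I)$ of rising contacts of $P$ and
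\begin{gather*}
 \sdd(I)=\#\{i: p_i=q_i=0\},\qquad \sdu(I)=\#\{i: p_i=0<q_i\},\\
 \suu(I)=\#\{i: p_i>0,\ q_i>0\}.
\end{gather*}
These last three add up to $n+1$.

\begin{lem}\label{lem:new}
Let $P,Q$ be Dyck paths of size $n+1$, with $Q$ prime. Then $[P,Q]$ is a new interval if and only if, for every $i$,
\begin{equation}\label{eq:new}
  p_i=0\qquad\text{or}\qquad p_i\leq q_{i+1}<q_i.
\end{equation}
In that case, up step $n$ is a rising contact of $P$.
\end{lem}
\begin{proof}
In a new interval, $p_i>0$ implies $q_i>0$. Then $i$ is the parent of $i+1$ in $Q$, so $p_i\leq q_{i+1}<q_i$. Conversely, \eqref{eq:new} implies both defining inequalities. Finally, $p_i>0$ gives $i+p_i<i+q_i\leq n$, so no up step of $P$ encloses $n$.
\end{proof}

A \tdef{bipartite planar map}, or just \tdef{map}, is a connected graph embedded in the oriented sphere, up to deformation, in which every edge has a black end and a white end. Multiple edges are allowed. Maps are rooted at a corner of a black vertex, and the face containing this corner is the \tdef{outer face}. We write $\white(M)$, $\black(M)$ and $\face(M)$ for the numbers of white vertices, black vertices and faces, and $\outdeg(M)$ for half the degree of the outer face. There is also the \tdef{vertex map}, which has no edge, one face of degree $0$ and one vertex, counted as white.

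The rule describes a map by two permutations of its edges, as is classical \cite[Chapter~1]{LZ04}. A \tdef{rooted pair} $S=(\alpha,\varphi,r)$ consists of two permutations of a finite set of letters and a root letter $r$, up to renaming the letters. We write $W$ and $F$ for the cycles of $\alpha$ and $\varphi$ through $r$, each spelled as a word \emph{ending} with $r$. We allow the empty pair, for which $W$ and $F$ are empty words and stand for no cycle.

The following two operations add a new letter $e$. The \tdef{join} $S_1\oplus S_2$ starts from the disjoint union of $S_1$ and $S_2$, whose words are $W_1,F_1$ and $W_2,F_2$. The \tdef{split} $\Delta_k(S)$, for $1\leq k\leq |F|$, starts from $S$ and the factorization $F=AB$ with $|A|=k-1$.
\begin{equation}\label{eq:ops}
\begin{array}{l|l|l}
 & \text{cycles of }\alpha & \text{cycles of }\varphi\\ \hline
 S_1\oplus S_2 & (W_2)\to(eW_2) & (F_1)(F_2)\to(F_1eF_2)\\
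 \Delta_k(S) & (W)\to(eW) & (AB)\to(eA)(B)
\end{array}
\end{equation}
All other cycles are kept. The root is the last letter of $eW_2$, respectively of $eW$, so that $e=\alpha(r)$ in the result.

\section{Rooted pairs and bipartite maps}\label{sec:maps}

\subsection{From maps to rooted pairs}

For an edge $f$ of a map $M$, let $\alpha(f)$ and $\beta(f)$ be the next edges counterclockwise around its white end and its black end. Walk along a face, keeping it on the right, and record the edges traversed from black to white. The edge recorded after $f$ is $\varphi(f)=\beta(\alpha(f))$. The \tdef{root edge} $r$ is the edge by which this walk leaves the root corner. We set $\pi(M)=(\alpha,\varphi,r)$, and give the vertex map the empty pair. If $M$ has an edge, then
\begin{equation}\label{eq:mapstat}
 \alpha\text{ has }\white(M)\text{ cycles},\qquad
 \varphi\text{ has }\face(M)\text{ cycles},\qquad |F|=\outdeg(M).
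\end{equation}
An embedding of a connected graph in the oriented sphere is determined by the cyclic orders of edges around the vertices \cite[Chapter~1]{LZ04}. Since $\beta=\varphi\alpha^{-1}$, the pair $\pi(M)$ determines $M$.

\subsection{From smaller maps to larger ones}

In the walk along the outer face, each black corner immediately precedes one letter of $F$. Call the corner preceding the first letter the \tdef{entry}, and the white corner following the last letter $r$ the \tdef{exit}. The only corner of the vertex map serves as either, its vertex being colored as needed. We add an edge $e$ in one of two ways.
\begin{itemize}
\item To form $M_1\oplus M_2$, place $M_1$ and $M_2$ side by side and draw $e$ from the entry of $M_1$ to the exit of $M_2$. The root edge is that of $M_2$, or $e$ if $M_2$ has none.
\item To form $\Delta_k(M)$, for $1\leq k\leq |F|$, draw $e$ across the outer face, from the corner preceding the $k$-th letter of $F$ to the exit. The root edge is unchanged.
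\end{itemize}

\begin{prop}\label{prop:maps}
Every map with at least one edge is obtained in exactly one way as $M_1\oplus M_2$ or as $\Delta_k(M)$. Both operations commute with $\pi$.
\end{prop}
\begin{proof}
An edge drawn to the exit comes right after the old root edge around its white end, which gives the cycle $(eW_2)$ or $(eW)$. The walk around $M_1\oplus M_2$ records $F_1$, $e$, $F_2$, and returns along $e$. In $\Delta_k(M)$ the old outer face is cut in two: one walk records $e$ and $A$, and the other records $B$ and returns along $e$. This is \eqref{eq:ops}.

Now take any map with root edge $r$. The added edge can only be $e=\alpha(r)$, so delete it. If $e$ is a bridge, the operation must be a join. The component $M_1$ at the black end and the component $M_2$ at the white end each have exactly one rooting for which the vacated corner is the entry, respectively the exit. This roots $M_2$ at $r$, unless $e=r$ and $M_2$ is the vertex map. Hence our map is $M_1\oplus M_2$.

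If $e$ is not a bridge, the operation must be a split. Here $e\neq r$, and the deletion merges the outer face with another face, leaving a map $M$ with root edge $r$. The white end of $e$ was at the exit of $M$. Its black end was at a black corner of the outer face of $M$, which determines $k$.
\end{proof}

\section{Rooted pairs and new intervals}\label{sec:int}

\subsection{From intervals to rooted pairs}

Let $I=[P,Q]$ be a new interval of size $n+1$. Erase $0$ from the descent classes of $Q$ and from the sibling classes of $P$, and make each class an increasing cycle. This gives permutations $\alpha$ (from $Q$) and $\varphi$ (from $P$) of $\{1,\dots,n\}$. We set $\pi(I)=(\alpha,\varphi,n)$, the empty pair if $n=0$. The rule of the introduction says that $\pi(\Phi(I))=\pi(I)$.

In both partitions $0$ lies in the class of $n$, because $Q$ is prime and by Lemma~\ref{lem:new}. So $0W$ lists the up steps closed by the last descent of $Q$, and $0F$ lists the rising contacts of $P$. There is one descent of $Q$ for each $i$ with $q_i=0$, and one parent in $P$ for each $i$ with $p_i>0$. For $n\geq1$ no class disappears with $0$, and therefore
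\begin{equation}\label{eq:intstat}
 \alpha\text{ has }\sdd(I)\text{ cycles},\qquad
 \varphi\text{ has }1+\suu(I)\text{ cycles},\qquad |F|=\rcont(I)-1.
\end{equation}

\subsection{From smaller intervals to larger ones}

Take new intervals $I_1=[P_1,uRd]$, $I_2=[P_2,Q_2]$ and $I=[XY,Q]$, where $X,Y$ are non-empty Dyck paths. The factorization $XY$ is specified by the number $k$ of rising contacts of $X$, which ranges over $1\leq k\leq |F|$. Define
\[
  I_1\oplus I_2=[P_1P_2,\ uRQ_2d],\qquad \Delta_k(I)=[uXdY,\ uQd].
\]

\begin{prop}\label{prop:int}
These are new intervals, and every new interval of size at least $2$ is obtained in exactly one way as $I_1\oplus I_2$ or as $\Delta_k(I)$. Both operations commute with $\pi$.
\end{prop}
\begin{proof}
First apply the two formulas to any pairs of Dyck paths of equal size with prime upper path, allowing $Y$ to be empty. The vectors $p,q$ of $I_1\oplus I_2$ are the concatenations of those of $I_1$ and $I_2$, except that $q_0$ is increased. This does not affect \eqref{eq:new}: at the last index of $I_1$ we have $p_i=0$, and if $0$ is not that index, then $q_1<q_0$ already in $I_1$. So $I_1\oplus I_2$ is new if and only if $I_1$ and $I_2$ are. The vectors of $\Delta_k(I)$ are those of $I$, preceded by $|X|$ and $|Q|$ respectively, and the one additional condition is $|X|\leq|Q|-1$. So $\Delta_k(I)$ is new if and only if $I$ is new and $Y$ is non-empty.

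It is thus enough to show that a new interval of size at least $2$ has exactly one of the two shapes, in one way. Its upper path is uniquely $uRQ_2d$ with $R$ a Dyck path and $Q_2$ prime. Let $e=|R|+1$ be the first up step of $Q_2$.
\begin{itemize}
\item Suppose that $e=1$ and $p_0>0$. The lower path is uniquely $uXdY$ with $X$ non-empty, so we have a split. We do not have a join, which would need $P_1=ud$.
\item Otherwise we do not have a split. For $0<i<e$, up step $i$ of the upper path lies in $R$, so $i+p_i\leq i+q_i<e$. Also $p_0<e$, since either $p_0=0$, or $e>1$ and $p_0\leq q_1<e$. Hence $e$ is a rising contact of the lower path, which factors as $P_1P_2$ with $|P_1|=e$. We have a join.
\end{itemize}

Finally we compare the cycles. In both operations, up step $0$ of $I_2$ or of $I$ becomes $e$ and is no longer erased. The last descent of $Q_2$ or of $Q$ gains a step closing $0$, and so gives $(eW_2)$ or $(eW)$. In a join, the last descent of $uRd$ loses only its step closing $0$, and the rising contacts of $P_1P_2$ are $0F_1eF_2$. In a split, the rising contacts $eA$ of $X$ become the children of $0$, and the rising contacts of $uXdY$ are $0B$. No other class changes, so we obtain \eqref{eq:ops}.
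\end{proof}

\section{The bijection and its symmetries}\label{sec:sym}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n$ that there is a bijection $\Phi$ with $\pi(\Phi(I))=\pi(I)$. For $n=0$, send $[ud,ud]$ to the vertex map; the four identities hold. For $n\geq1$, put
\[
 \Phi(I_1\oplus I_2)=\Phi(I_1)\oplus\Phi(I_2),\qquad \Phi(\Delta_k(I))=\Delta_k(\Phi(I)),
\]
where $k$ has the same range $1\leq k\leq|F|$ on both sides. By Propositions~\ref{prop:maps} and~\ref{prop:int}, this is a bijection and it preserves $\pi$. A map is determined by its rooted pair, so $\Phi(I)$ is the map described by the rule.

Comparing \eqref{eq:mapstat} with \eqref{eq:intstat} gives the identities for $\white$, $\face$ and $\outdeg$. By Euler's formula,
\[
 \black(M)=n+2-\white(M)-\face(M)=n+1-\sdd(I)-\suu(I)=\sdu(I).\qedhere
\]
\end{proof}

On maps with $n\geq1$ edges, the joint distribution of $\white$, $\black$ and $\face$ is symmetric, because $\alpha$, $\beta$ and $\varphi^{-1}$ play interchangeable roles \cite[Chapter~1]{LZ04}. As in \cite{Fan21}, the result of Chapoton and Fusy follows.

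\begin{coro}
On new intervals of any fixed size at least $2$, the joint distribution of $\sdd$, $\sdu$ and $1+\suu$ is symmetric.
\end{coro}

\begin{rmk}
The rule also gives degrees. The half-degrees of the inner faces of $\Phi([P,Q])$ are the numbers of children of the parents in $P$, as they are for Fang's bijection \cite[Remark~1]{Fan21}. At the same time, the degrees of the white vertices are the lengths of the descents of $Q$, with the last one decreased by $1$.
\end{rmk}

Fang raises the question of how symmetries of intervals correspond to those of maps \cite[Section~5]{Fan21}. For the mirror symmetry and our bijection, the rule provides the answer. Encode a Dyck path $D'uD''d$ by the binary tree whose root is the displayed up step, and whose left and right subtrees encode $D'$ and $D''$. Let $D^*$ be the path whose tree is the mirror image of that of $D$. The \tdef{dual} $I^*=[Q^*,P^*]$ of a new interval $I=[P,Q]$ is new, since Chapoton's definition by grafting is invariant under this symmetry.

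\begin{coro}
If $\Phi(I)$ has rooted pair $(\alpha,\varphi,r)$, then $\Phi(I^*)$ has rooted pair $(\varphi^{-1},\alpha^{-1},r)$. That is, $\Phi$ carries the duality of intervals to the duality of hypermaps that exchanges white vertices and faces.
\end{coro}
\begin{proof}
In the binary tree, the left child of an up step is its previous sibling, and the right child is the up step closed just before it in the same descent. Sibling classes are therefore the maximal left branches, and descent classes the maximal right branches. The mirror exchanges the two kinds and renames $i$ as $n-i$, which reverses every cycle. Before $0$ is erased, both permutations send $n$ to $0$, so erasing $0$ amounts to identifying it with $n$. After this identification, the renaming fixes the root.
\end{proof}

\end{document}
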